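\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Decay in the dispersion managed NLS]{Decay of all pulses in the dispersion managed NLS with generic saturated nonlinearities}
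\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B40}
\keywords{Dispersion management, saturated nonlinearities, radiative decay, scattering}

\begin{document}

\begin{abstract}
The one-dimensional nonlinear Schr\"odinger equation with a periodic, piecewise constant dispersion of nonzero mean is studied without averaging. Its averaged version has solitary waves, but formal arguments predict that these slowly radiate away in the original equation. For every nonresonant dispersion map and a Baire generic saturated nonlinearity, it is proved that every solution of finite mass decays in time average. For a generic nonlinearity vanishing faster than quintically at zero, every solution scatters. No smallness, symmetry or regularity of the data is assumed. The decay comes from an incompatibility between past and future at a jump of the dispersion. The main obstacle is the lack of a conserved energy, which is replaced by a two-particle virial estimate in phase space.
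\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A dispersion managed optical line is built by joining fibers with different dispersions in a periodic pattern. The envelope of a signal obeys
\begin{equation}\label{eq:NLS}
 \I\partial_tu=-d(t)\,\partial_x^2u-P(u),\qquad P(u)=p(|u|)u,\qquad x\in\R,
\end{equation}
where $d$ is a periodic step function with mean $\dav$. The refraction coefficient $p$ levels off at high intensity, the standard model being
\begin{equation}\label{eq:law}
 p_{\mathrm s}(a)=\frac{a^2}{1+\sigma a^2},\qquad\sigma>0 .
\end{equation}
Such lines carry long-lived breathing pulses, called dispersion managed solitons. This paper asks whether a pulse can live forever.

Most of the rigorous theory concerns an approximation. Let $T_r=e^{\I r\partial_x^2}$. If $d(t)=\epsilon^{-1}d_0(t/\epsilon)+\dav$ with $d_0$ of mean zero, averaging leads to the nonlocal equation of \textsc{Gabitov--Turitsyn} \cite{GT96},
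\begin{equation}\label{eq:GT}
 \I\partial_tv=-\dav\partial_x^2v-\int_\R T_r^{-1}\big[P(T_rv)\big]\,\psi(r)\dd r ,
\end{equation}
where $\psi$ is a probability density determined by $d_0$. For $\dav>0$, ground states of \eqref{eq:GT} were constructed in \cite{ZGJT01} for the Kerr law and by \textsc{Hundertmark--Lee--Ried--Zharnitsky} \cite{HLRZ18} for saturated laws. Near these states the approximation is justified only on finite time intervals \cite{ZGJT01,CL22}, so it does not decide their fate.

Formal asymptotics and numerics by \textsc{Yang--Kath} \cite{YK01} and \textsc{Pelinovsky--Yang} \cite{PY04} indicate that in \eqref{eq:NLS} the pulse resonates with the continuous spectrum and loses its mass. The underlying mechanism is the nonlinear Fermi golden rule, whose rigorous theory is perturbative \cite{Sig93,SW99}. For the non-averaged equation with power nonlinearities, one knows well-posedness \cite{ASS13}, global Strichartz estimates and small data scattering \cite{MVH21}, and global averaging in regimes where the limiting equation itself scatters \cite{CMVH22}. \textsc{Lushnikov} \cite{Lus00} excluded periodic pulses when $\dav$ is sufficiently negative relative to their amplitude. We know of no decay theorem that reaches the masses at which \eqref{eq:GT} has ground states.

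We prove such a theorem for all data of finite mass, provided the nonlinearity is generic. It can be read as an instance of soliton resolution \cite{Tao09} for a focusing equation, in which no solitons remain.

\subsection{Dispersion maps and nonlinearities}
Put $D(t)=\int_0^td(s)\dd s$. Throughout, $d$ satisfies the following assumptions.
\begin{enumerate}[label=(\textbf{D\arabic*})]
\item\label{D1} $d$ is $L$-periodic, piecewise constant with finitely many jumps per period, and nowhere zero.
\item\label{D2} $\dav=D(L)/L\neq0$.
\item\label{D3} There is a jump $t_0$ of $d$ such that $D(t)\ne D(t_0)$ for every other jump $t\in\R$.
\end{enumerate}

\begin{remark}\label{rem:maps}
Both signs of $\dav$ are allowed. A nonconstant step function of one sign always satisfies \ref{D3}. The standard two-step map $d(t)=\epsilon^{-1}d_0(t/\epsilon)+\dav$, with $d_0=\mathbf 1_{[0,1)}-\mathbf 1_{[1,2)}$ of period $2$ and $\dav\neq0$, satisfies \ref{D1}--\ref{D3} unless $1/(\epsilon\dav)$ is an odd integer.
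\end{remark}

For $0\le m<\infty$, let $\cP_m$ be the space of real $p\in C^\infty(0,\infty)$ such that
\begin{itemize}
\item $p$ has a finite limit at infinity, and $(a\partial_a)^jp\to0$ there for all $j\ge1$;
\item $(a\partial_a)^jp(a)=o(a^m)$ as $a\to0$, for all $j\ge0$.
\end{itemize}
It is a Fr\'echet space with the seminorms $\sup_{a>0}|(a\partial_a)^jp(a)|/\min(1,a)^m$, $j\geq 0$. So is $\cP_\infty=\bigcap_m\cP_m$. The law \eqref{eq:law} lies in $\cP_m$ for every $m<2$. For $p\in\cP_0$ the map $P$ is globally Lipschitz. Hence \eqref{eq:NLS} is globally well-posed in $L^2(\R)$, and the mass $\|u(t)\|_2^2$ is conserved. A \emph{solution} always means a solution in $C(\R;L^2)$.

\subsection{Main results}

\begin{theorem}[Decay of all solutions]\label{thm:decay}
Assume \ref{D1}--\ref{D3} and let $0\le m\le\infty$. For every $p$ in a dense $G_\delta$ subset of $\cP_m$ and every $\lambda>0$, the solutions of \eqref{eq:NLS} satisfy
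\begin{equation}\label{eq:decay}
 \lim_{T\to\infty}\ \sup_{\|u(0)\|_2^2\le\lambda}\ \frac1T\int_0^T\|u(t)\|_\infty^2\dd t=0 .
\end{equation}
\end{theorem}

In particular, there are no periodic or quasi-periodic pulses, standing or moving.

\begin{theorem}[Scattering of all solutions]\label{thm:scatter}
Assume \ref{D1}--\ref{D3} and let $4\le m\le\infty$. For every $p$ in a dense $G_\delta$ subset of $\cP_m$ and every $\lambda>0$, there is $C_\lambda<\infty$ such that every solution of mass at most $\lambda$ satisfies
\[
 \int_\R\|u(t)\|_\infty^4\dd t\le C_\lambda,\qquad
 \lim_{t\to\pm\infty}\|u(t)-T_{D(t)}u_\pm\|_2=0
\]
for some $u_\pm\in L^2(\R)$.
\end{theorem}

Both theorems are deduced from a criterion that involves no genericity.

\begin{theorem}[A sufficient condition for scattering]\label{thm:crit}
Assume \ref{D1}--\ref{D3}. Given $A,\lambda>0$, there is $a_*=a_*(d,A,\lambda)>0$ with the following property. Let $k\ge7$ and let $p\in C^k(0,\infty)$ be real, with
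\begin{enumerate}[label=\textup{(\textbf{P\arabic*})}]
\item\label{P1} $|p(a)|+a|p'(a)|\le A\min(1,a^6)$;
\item\label{P2} $p=0$ on $(0,a_0]$ for some $a_0>0$;
\item\label{P3} there is an open interval in $(0,a_*)$ on no subinterval of which $p^{(k)}$ is Lipschitz.
\end{enumerate}
Then the solutions of mass at most $\lambda$ are uniformly bounded in $L^5_tL^{10}_x(\R^2)$, and they scatter.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume \ref{D1}--\ref{D3} and let $\lambda,\delta,a_1>0$. There is a smooth $p$, equal to $p_{\mathrm s}$ outside a compact subset of $(0,a_1)$ and arbitrarily close to it in $\cP_0$, for which the limit in \eqref{eq:decay} is less than $\delta$.
\item Take the two-step maps of Remark \ref{rem:maps} with $\dav>0$ and admissible $\epsilon_n\to0$. There is $p\in\cP_\infty$ such that \eqref{eq:GT} has ground states of every sufficiently large mass, while for every $n$ all solutions of \eqref{eq:NLS} scatter.
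\end{enumerate}
\end{corollary}

\begin{remark}
We do not prove \eqref{eq:decay} for the analytic law \eqref{eq:law} itself. The spaces $\cP_m$ that contain this law do not control the ratio $p(a)/a^2$ at zero, and our density argument uses that freedom. We obtain no rate of decay, and we do not treat maps violating \ref{D3}.
\end{remark}

The proof of Theorem \ref{thm:crit} is by contradiction. Induction on the mass, in the manner of \cite{KM06,TVZ08}, yields a solution that is precompact modulo shifts and boosts. As in \cite{TVZ08,KTV09}, it is given by a Duhamel integral over its past alone, and also by one over its future alone. The first formula makes it very regular in time just before the jump $t_0$, and the second does so just after. Its profile at $t_0$ then solves two ordinary differential equations with different leading coefficients. Subtracting them shows that $P(u(t_0))$ is smoother than \ref{P3} permits.

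For this argument to work, radiation must never return to the pulse. That is not evident: the solution is only in $L^2$, there is no conserved energy, and the pulse might accelerate indefinitely. We handle this with an estimate in the spirit of the interaction Morawetz inequalities \cite{CKSTT04,PV09}. It is set in phase space, so that it survives the sign changes of $d$.

\section{Preparatory and technical remarks}

After shifting $t$, rescaling $t$ and $x$, and conjugating $u$ if necessary, we may assume
\[
 L=1,\qquad\dav=1,\qquad t_0=0 .
\]
Thus $D(n)=n$ for $n\in\Z$. Let $\cG$ be the group generated by shifts, boosts $f\mapsto e^{\I\xi x}f$ and phase rotations. If $u$ is a solution, so are $u(\cdot+n)$, $n\in\Z$, and $e^{\I\xi x-\I\xi^2D(t)}u(t,x-y-2\xi D(t))$.

All nonlinearities below satisfy $|p|+a|p'|\le A$ for some $A$, so that $P$ is $A$-Lipschitz. By Gronwall's inequality, the flow from time $s$ to time $t$ is $e^{A|t-s|}$-Lipschitz on $L^2$. Comparing $u$ with its translates gives
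\begin{equation}\label{eq:H1}
 \|\partial_xu(t)\|_2\le e^{A|t-s|}\|\partial_xu(s)\|_2 .
\end{equation}
Solutions in $H^1$ conserve the momentum $\int\xi|\widehat u|^2\dd\xi$. For an interval $I$ we write
\[
 X(I)=L^5(I;L^{10}),\qquad
 \|u\|_*=\|u\|_{L^\infty(I;L^2)}+\|(\I\partial_t+d\,\partial_x^2)u\|_{L^1(I;L^2)} .
\]

\begin{lemma}\label{lem:lin}
With constants depending only on $d$,
\begin{equation}\label{eq:Str}
 \|u\|_{L^4(I;L^\infty)}+\|u\|_{X(I)}+\big\||\partial_x|^{1/2}u\big\|_{L^\infty_xL^2_t(I)}\lesssim\|u\|_* .
\end{equation}
If $|\mu|\le1$ and $\mu(\xi,\xi')=0$ for $|\xi-\xi'|<K$, then
\begin{equation}\label{eq:bil}
 \Big\|\iint\mu(\xi,\xi')e^{\I x(\xi-\xi')}\widehat u(t,\xi)\overline{\widehat v(t,\xi')}\dd\xi\dd\xi'\Big\|_{L^2(I\times\R)}\lesssim K^{-1/2}\|u\|_*\|v\|_* .
\end{equation}
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality it suffices to treat free waves $T_{D(t)}f$. The function $D$ takes each value a bounded number of times, and $|d|$ is bounded below. So the substitution $r=D(t)$ reduces us to $T_rf$, as in \cite{MVH21}. Then \eqref{eq:Str} consists of the Strichartz and local smoothing estimates \cite{KPV93}. The bound \eqref{eq:bil} follows from Plancherel's theorem, since $(\xi,\xi')\mapsto(\xi-\xi',\xi^2-\xi'^2)$ is injective off the diagonal with Jacobian $2|\xi-\xi'|$; see \cite{OT98}.
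\end{proof}

If $|p(a)|\lesssim a^4$ and $u\in X(\R)$, then $P(u)\in L^1L^2$. In that case $u$ lies in $L^4L^\infty$ and scatters.

\begin{lemma}[Stability]\label{lem:stab}
Given $A,B$ there is $\varepsilon>0$ with the following property. Let $|p|+a|p'|\le A\min(1,a^4)$ and let $u$ be a solution. Let $v$ solve \eqref{eq:NLS} on $I$ up to an error $e$, with $\|v\|_{X(I)}\le B$. If $\|e\|_{L^1(I;L^2)}+\|u(s)-v(s)\|_2\le\varepsilon$ for some $s\in I$, then $\|u-v\|_{X(I)}\le1$.
\end{lemma}

\begin{proof}
Divide $I$ into $O(1+(B/\eta)^5)$ intervals on which $\|v\|_X\le\eta$. On such an interval, with endpoint $s'$, the difference $w=u-v$ satisfies
\[
 \|w\|_X\lesssim\|w\|_*\lesssim\|w(s')\|_2+\varepsilon+A(\eta+\|w\|_X)^4\|w\|_X .
\]
For $\eta$ small, a continuity argument gives $\|w\|_*\lesssim\|w(s')\|_2+\varepsilon$ as long as the right side is small. Now iterate.
\end{proof}

\begin{lemma}\label{lem:weak}
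Let $u_n$ be solutions of bounded mass for $A$-Lipschitz nonlinearities $P_n$, with $u_n(0)\rightharpoonup0$. Then $u_n\to0$ in $L^2_\loc(\R^2)$, and $u_n(t)\rightharpoonup0$ locally uniformly in $t$.
\end{lemma}

\begin{proof}
On bounded time intervals $u_n$ is bounded in $L^2_tH^{1/2}_\loc$ by \eqref{eq:Str}, and $\partial_tu_n$ is bounded in $L^\infty_tH^{-2}$. So every subsequence has a further subsequence converging in both senses to some $u$. The limit satisfies $|(\I\partial_t+d\,\partial_x^2)u|\le A|u|$ and $u(0)=0$. Hence $u=0$.
\end{proof}

Let $\phi(x)=e^{-\pi x^2}$ and $\mathsf b(f)=\sup_{g\in\cG}|\langle\phi,gf\rangle|$. The functional $\mathsf b$ is continuous on $L^2$ and $\cG$-invariant, and $\mathsf b(f)\le\|f\|_\infty$. The next lemma defines the constant $a_*$ of Theorem \ref{thm:crit}.

\begin{lemma}\label{lem:pulse}
There are $a_*,C_*>0$, depending only on $d,A,\lambda$, with the following property. Assume \ref{P1}, let $u$ be a solution of mass at most $\lambda$, and call $n\in\Z$ a \emph{pulse time} of $u$ if $\mathsf b(u(n))>a_*$. Then $\|u\|_{X(I)}\le C_*$ for every interval $I$ without pulse times in its interior.
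\end{lemma}

\begin{proof}
Choose $0\le\varphi\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\varphi(\cdot-j)=1$, and put $u^j=\varphi(-\I\partial_x-j)u$.

\emph{Step 1.} We claim that there is $\delta>0$ such that $\sup_j\|u^j\|_{L^\infty(I\times\R)}\le\delta$ implies $\|P(u)\|_{L^1(I;L^2)}\le1$. If the conclusion fails, shrink $I$ so that this norm equals $1$. Then $\|u\|_*\lesssim1$, and $\sum_j\|u^j\|_*^2\lesssim1$ by Minkowski's inequality. With $\varrho=\sum_j|u^j|^2$ and integers $K,J\ge2$,
\[
 |u|^2\le(2K+1)\varrho+\Big|\sum_{|j-j'|>K}u^j\overline{u^{j'}}\Big|,\qquad
 \varrho^2\le(2J+1)\delta^2\varrho+\sum_{|j-j'|>J}|u^ju^{j'}|^2 .
\]
By \eqref{eq:bil}, the first sum is $O(K^{-1/2})$ in $L^2$ and the second is $O(J^{-1})$ in $L^1$. Fix $\varepsilon\in(0,1)$ and let $E=\{|u|>\varepsilon\}\subset I\times\R$. By choosing first $K$, then $J$, then $\delta$, we can make $|E|$ as small as we wish.

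Where $|u|\le\varepsilon$ or $|u|\ge1/\varepsilon$, we have $|P(u)|\le A\varepsilon^2|u|^5$. Elsewhere $|P(u)|\le A\varepsilon^{-1}\mathbf 1_E$. The times with $\|u(t)\|_\infty>\varepsilon$ have measure $O(\varepsilon^{-4})$ by \eqref{eq:Str}. Therefore $1=\|P(u)\|_{L^1L^2}\lesssim\varepsilon^2+\varepsilon^{-3}|E|^{1/2}$, which is false for suitable $\varepsilon$ and $\delta$.

\emph{Step 2.} There is $a_*>0$ such that $\mathsf b(u(0))\le a_*$ implies $|u^j|\le\delta$ on $[0,1]\times\R$ for all $j$. Otherwise there are solutions $u_n$, for nonlinearities satisfying \ref{P1}, with $\mathsf b(u_n(0))\to0$ and $|u_n^{j_n}(t_n,x_n)|>\delta$. By symmetry we may take $j_n=0$ and $x_n=0$. Since $\cG\phi$ spans a dense subspace, $u_n(0)\rightharpoonup0$. This contradicts Lemma \ref{lem:weak}.

The two steps and \eqref{eq:Str} control $u$ on $I$, except on an initial interval of length at most one. There $\|u\|_*\le(1+A)\sqrt\lambda$.
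\end{proof}

\section{Decay of solutions}

In Sections \ref{sec:min}--\ref{sec:jump} we assume \ref{P1}--\ref{P3} and suppose that Theorem \ref{thm:crit} fails. This means that $\mathcal S(\lambda)=\infty$, where $\mathcal S(\lambda')$ is the supremum of $\|u\|_{X(\R)}$ over solutions of mass at most $\lambda'$.

\subsection{A minimal non-scattering solution}\label{sec:min}

\begin{proposition}\label{prop:min}
There are a solution $u$ of mass at most $\lambda$ and a compact set $\mathcal K\subset L^2$ such that $u(n)\in\cG\mathcal K$ for all $n\in\Z$, and every sufficiently long interval contains a pulse time of $u$.
\end{proposition}

\begin{proof}
Let $\lambda_c=\inf\{\lambda':\mathcal S(\lambda')=\infty\}$. Consider solutions $u_n$ of mass at most $\lambda$, each having $0$ as a pulse time, with $\limsup\|u_n(0)\|_2^2\le\lambda_c$ and $\|u_n\|_{X(\R)}\to\infty$. We claim that $u_n(0)$ has a convergent subsequence modulo $\cG$.

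After applying symmetries and passing to a subsequence, $u_n(0)\rightharpoonup f\neq0$ and $\|u_n(0)-f\|_2$ converges. Suppose its limit is positive. Then the solutions $v$ and $w_n$ with data $f$ and $u_n(0)-f$ eventually have masses below some $\lambda'<\lambda_c$, so they are bounded in $X(\R)$. The sum $v+w_n$ solves \eqref{eq:NLS} up to an error
\[
 |e_n|\lesssim\min(|v|,|w_n|)\,\min(1,|v|^4+|w_n|^4).
\]
On a compact set $Q\subset\R^2$ this tends to zero in $L^1L^2$ by Lemma \ref{lem:weak}. Off $Q$ its norm is $O(\|v\mathbf 1_{Q^c}\|_X)$, which is small for large $Q$. By Lemma \ref{lem:stab}, $u_n$ is bounded in $X(\R)$ for large $n$. This contradiction proves the claim.

Now choose $u_n$ with the above mass bounds and $\|u_n\|_{X(\R)}\to\infty$. There are times that split $\R$ into two half-lines on both of which the norms tend to infinity. By Lemma \ref{lem:pulse} we may move these to the nearest pulse times, and then shift them to $0$. The claim and Lemma \ref{lem:stab} give a solution $u$ of mass at most $\lambda_c$ with infinite norm on both half-lines. Its pulse times are unbounded in both directions. By the claim, its values at these times are precompact modulo $\cG$.

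Suppose that pulse times $n_j$ are followed by gaps of lengths tending to infinity. A limit of $u(n_j)$ modulo $\cG$ then generates a solution with no positive pulse time, which lies in $X([0,\infty))$. Lemma \ref{lem:stab} gives $u\in X([n_j,\infty))$ for some $j$, which is false. So the gaps are bounded. Precompactness at all integer times follows from the continuity of the flow.
\end{proof}

\subsection{Finite kinetic energy}
Let $0<\ell\le1$ and $N\ge1/\ell$. With the window $\chi_y(x)=(2\ell)^{-1/2}\sech((x-y)/\ell)$, define the phase space density
\[
 H(t,y,\xi)=\big|\widehat{\chi_yu(t)}(\xi)\big|^2,\qquad\iint H\dd y\dd\xi=\|u\|_2^2 .
\]
For a function $b(z,\zeta)$ of relative position and frequency, put
\[
 [b]=\int_{\R^4}b(y-y',\xi-\xi')H(y,\xi)H(y',\xi') .
\]
This quantity is $\cG$-invariant. We use the weights
\[
 \omega(z,\zeta)=\frac{N^2\zeta^2}{N^2+z^2+\zeta^2},\qquad
 \Lambda(\zeta)=\min(\ell^{-1}+|\zeta|,N),\qquad
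 \mathsf w(\zeta)=(\ell^{-1}+|\zeta|)\Lambda(\zeta)^2,
\]
and set
\[
 \sM=\sM_N=[\omega],\qquad\sL=\big[e^{-|z|/(4\ell)}\mathsf w(\zeta)\big],\qquad\mathsf E=1+\sM^{1/2}.
\]
Thus $\sM$ is a truncated kinetic energy of relative motion, and $\sL$ is a local smoothing quantity. Until $\ell$ is fixed, $C$ denotes constants depending only on $d,A,\lambda$, and $C_\ell$ may also depend on $\ell$. Neither depends on $N$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:phase}
Let $u\neq0$ be an $H^1$ solution of mass at most $\lambda$. Let $b(t,z,\zeta)$ be real, Lipschitz in $t$, smooth with bounded derivatives in $(z,\zeta)$, and even under $(z,\zeta)\mapsto(-z,-\zeta)$. Suppose that
\[
 |b|\le CN^2,\qquad|b_{\zeta\zeta}|\le C,\qquad|b_{z\zeta}|\le C_\ell(1+\sqrt\omega).
\]
Then, for almost every $t$,
\[
 \Big|\frac{\mathrm d}{\mathrm dt}[b]-[b_t+2d(t)\zeta b_z]\Big|\le C\sL+C_\ell\mathsf E .
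\]
\end{lemma}

\begin{proposition}[Virial estimate]\label{prop:virial}
There is $\ell=\ell(d,A,\lambda)$ such that every solution of mass at most $\lambda$ satisfies
\[
 \int_0^T\sM_N\dd t\le C(T+N^2)\qquad\text{for all }T\in\N,\ N\ge1/\ell .
\]
\end{proposition}

\begin{proof}
Since $\sM_N$ is continuous on $L^2$, we may assume $u(0)\in H^1$. Then all integrals below are finite. We apply Lemma \ref{lem:phase} three times.

First let $\nu=(N^2+\zeta^2)^{1/2}$ and $b_0=N^2\zeta\nu^{-1}\arctan(z/\nu)$, so that $\zeta\partial_zb_0=\omega$. Both $b_0$ and $\omega$ have the form $N^2\beta(z/N,\zeta/N)$, with $\beta$ fixed and bounded together with all its derivatives. The function $r(t)=t-D(t)$ is bounded, and $b=b_0(z+2r(t)\zeta,\zeta)$ satisfies
\[
 b_t+2d\zeta b_z=2\omega(z+2r(t)\zeta,\zeta)\ge C^{-1}\omega(z,\zeta).
\]
Hence
\begin{equation}\label{eq:V}
 \int_0^T\sM\le CN^2+C\int_0^T\sL+C_\ell\int_0^T\mathsf E .
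\end{equation}

Next take $b=\omega$. Since $|\zeta\omega_z|\le\omega$, we get
\begin{equation}\label{eq:sup}
 \sup_{[n,n+1]}\sM\le\int_n^{n+1}(C\sM+C\sL+C_\ell\mathsf E).
\end{equation}

Finally take $b=\tanh(z/(16\ell))\,\zeta(1+\zeta^2)^{-1/2}\omega$. The hypotheses of the lemma follow from $|\omega_z|+|\omega_\zeta|\lesssim\sqrt\omega\le|\zeta|$ and the boundedness of the second derivatives of $\omega$. We have $|b|\le\omega$. Since $\omega\gtrsim\min(|\zeta|,N)^2e^{-|z|/(8\ell)}$, we also have
\[
 \zeta b_z\ge(C\ell)^{-1}e^{-|z|/(4\ell)}\mathsf w(\zeta)-C_\ell-\omega .
\]
Integrate over each interval on which $d$ is constant, divide by that constant, and bound the endpoint terms by \eqref{eq:sup}. Summing gives
\[
 \ell^{-1}\int_0^T\sL\le\int_0^T(C\sM+C\sL+C_\ell\mathsf E).
\]
For small $\ell$ this yields $\int\sL\le C\ell\int\sM+C_\ell\int\mathsf E$. Insert this in \eqref{eq:V}, fix $\ell$ small, and absorb $\sM^{1/2}$ by Young's inequality.
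\end{proof}

\begin{corollary}\label{cor:v}
There is a solution $v$ with $\|v(0)\|_\infty\ge a_*$ such that
\begin{gather}
 \sup_{|t|\le T}\|v(t)\|_{H^1}^2+\int_{-T}^T\|v(t)\|_{H^1}^2\dd t\lesssim T\qquad(T\ge1),\label{eq:energy}\\
 T_{-n}v(n)\rightharpoonup0\qquad(n\to\pm\infty).\label{eq:norad}
\end{gather}
\end{corollary}

\begin{proof}
Let $u$ be as in Proposition \ref{prop:min}. For large $N\in\N$ we have $\int_{-2N^2}^{2N^2}\sM_N\lesssim N^2$. The pulse times form a fixed positive proportion of the integers in $[-N^2,N^2]$. By the discrete Hardy--Littlewood maximal inequality, one of them, say $n_N$, satisfies
\[
 \int_{n_N-T}^{n_N+T}\sM_N\dd t\lesssim T\qquad(T=1,\dots,N^2),
\]
uniformly in $N$. Let $v$ be the solution whose datum is a limit of $u(n_N)$ modulo $\cG$. Then $\mathsf b(v(0))\ge a_*$.

As $N\to\infty$, $\omega$ increases to $\zeta^2$. By continuity of each $\sM_N$ and monotone convergence, $v$ satisfies $\int_{-T}^T[\zeta^2]\dd t\lesssim T$. Since $\int H\dd y=|\widehat\chi_0|^2*|\widehat v|^2$,
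\[
 \iint(\xi-\xi')^2|\widehat v(\xi)|^2|\widehat v(\xi')|^2\dd\xi\dd\xi'\le[\zeta^2].
\]
So $v(t)\in H^1$ for almost all $t$, and for all $t$ by \eqref{eq:H1}. After a boost the conserved momentum is zero, and the left side equals $2\|v\|_2^2\|\partial_xv\|_2^2$. Together with \eqref{eq:H1} this proves \eqref{eq:energy}.

For a Schwartz function $\varphi$ we have $\|T_n\varphi\|_\infty\to0$. Approximating $\mathcal K$ by a finite subset of $L^1\cap L^2$ shows that $\sup_{f\in\cG\mathcal K}|\langle T_n\varphi,f\rangle|\to0$. Each $v(n)$ lies in the closure of $\cG\mathcal K$, so \eqref{eq:norad} follows.
\end{proof}

\subsection{Confinement of the nonlinearity}
From now on constants may depend on $p$ and $v$. Put $F=P(v)$. By \ref{P2}, $|F|\le Aa_0^{-1}|v|^2$, so $\|F(t)\|_1$ is bounded.

\begin{proposition}\label{prop:cone}
There is $C_1$ such that, for all large $T$,
\begin{gather}
 \int_{-T}^T\int_{|x|\ge C_1T}|F|\dd x\dd t\lesssim\log T,\label{eq:cone1}\\
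 F(t,x)=0\qquad\text{if }|t|\le T\text{ and }|x|\ge2T\log^3T.\label{eq:cone2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\theta_{r,\varrho}$ be a standard cutoff, vanishing for $|x|\le r$ and equal to $1$ for $|x|\ge r+\varrho$. Fix $\eta>0$. We have $|\frac{\mathrm d}{\mathrm dt}\|\theta_{r,r}v\|_2^2|\lesssim r^{-1}\|\partial_xv\|_2$. So by \eqref{eq:energy} there is $C_0=C_0(\eta)$ such that $\|v(t)\|_{L^2(|x|\ge C_0T)}\le\eta$ for $|t|\le T$, $T\geq1$. Define
\[
 \tau(r)=\big|\{t\in[-T,T]:\ \textstyle\sup_{|x|\ge r}|v(t,x)|>a_0\}\big| .
\]
For $r\ge C_0T$ and $\varrho\ge1$, \ref{P2} and \eqref{eq:energy} give
\[
 \|(\I\partial_t+d\,\partial_x^2)(\theta_{r,\varrho}v)\|_{L^1([-T,T];L^2)}\le A\eta\,\tau(r)+CT/\varrho .
\]
Divide $[-T,T]$ into at most $1+A\tau(r)+CT/(\eta\varrho)$ intervals on which this norm is at most $\eta$. On each of them $\|\theta_{r,\varrho}v\|_{L^4L^\infty}^4\lesssim\eta^4$ by \eqref{eq:Str}. Summing, and fixing $\eta$ small in terms of $d$, $A$ and $a_0$, we obtain
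\[
 \tau(r+\varrho)\le\tfrac12\tau(r)+C(1+T/\varrho).
\]
Start from $\tau\le2T$ and iterate $n=\lceil\log_2T\rceil$ times. The choice $\varrho=T/n$ gives $\tau((C_0+1)T)\lesssim\log T$, which implies \eqref{eq:cone1}. The choice $\varrho=T$ gives $\tau((C_0+n)T)\lesssim1$.

Now let $R=T\log^3T$ and $\theta=\theta_{R,R}$. For $0<\beta\le1$ put $w=\Delta_\beta v$, where $\Delta_\beta f=f(\cdot+\beta)-f$. Then $\|w\|_2\|\partial_xw\|_2\le2\beta\|\partial_xv\|_2^2$, and $\theta\Delta_\beta F$ vanishes outside a set of times $E$ with $|E|\le\tau(R-1)\lesssim1$. Thus
\[
 \Big|\frac{\mathrm d}{\mathrm dt}\|\theta w\|_2^2\Big|\lesssim\frac\beta R\|\partial_xv\|_2^2+\mathbf 1_E(t)\|\theta w\|_2^2 ,
\]
and Gronwall's inequality gives $\|\theta w\|_2^2\lesssim\beta^2+\beta T/R$ on $[-T,T]$. For $f=\theta v(t)$ with $|t|\le T$, we conclude that
\[
 \|\Delta_\beta f\|_2\lesssim\min\big(\|f\|_2,\ \beta+(\beta T/R)^{1/2},\ \beta T^{1/2}\big).
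\]
Use the last bound for $\beta\le T^{-2}$ and the first two otherwise. The embedding $B^{1/2}_{2,1}\subset L^\infty$ gives
\[
 \|f\|_\infty\lesssim\|f\|_2+\int_0^1\beta^{-3/2}\|\Delta_\beta f\|_2\dd\beta
 \lesssim\|f\|_2^{1/2}+(T/R)^{1/2}\log T+T^{-1/2}.
\]
Since $R/T\to\infty$, the first estimate of this proof shows that $\|f\|_2\to0$, uniformly in $|t|\le T$. So $\|f\|_\infty\le a_0$ for large $T$, which is \eqref{eq:cone2}.
\end{proof}

\subsection{Rigidity at a jump of the dispersion}\label{sec:jump}
The following is a form of the smoothing estimate of \cite{KPV93}.

\begin{lemma}\label{lem:side}
Let $\gamma\ge0$, and let $G(s,y)\in L^2(\R^2)\cap L^1_yH^\gamma_s$ have compact support. Then
\[
 w_\pm(s)=\int_{\pm(s-s')>0}T_{s-s'}G(s')\dd s'
\]
lies in $L^\infty_xH^\gamma_s(I)$, and even in $L^\infty_xH^{\gamma+1/2}_s(I)$, for every bounded interval $I$.
\end{lemma}

\begin{proof}
We have $(\partial_s+1-\I\partial_x^2)(e^{-s}w_+)=e^{-s}G$. After a Fourier transform in $s$, with dual variable $\tau$, the inverse of this operator is convolution in $x$ with $e^{-\kappa|x|}/(2\I\kappa)$. Here $\kappa^2=\tau-\I$ and $\Re\kappa>0$. This kernel is bounded by $(1+\tau^2)^{-1/4}$, so Minkowski's inequality gives the claim. For $w_-$ use the weight $e^s$.
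\end{proof}

\begin{proposition}\label{prop:reg}
The function $v(0)$ lies in $W^{k+2,\infty}_\loc(\R)$. The one-sided derivatives $\partial_tv(0\pm)$ exist and lie in $W^{k+1,\infty}_\loc(\R)$.
\end{proposition}

\begin{proof}
We treat $t\le0$, using \eqref{eq:norad} as $n\to-\infty$. The case $t\ge0$ is symmetric and uses $n\to+\infty$.

Let $t_1<\dots<t_J=0$ be the zeros of $D$ in $(-\infty,0]$. By \ref{D3}, none of $t_1,\dots,t_{J-1}$ is a jump. For small $\varepsilon$, the set $\{t\le0:|D(t)|<\varepsilon\}$ is therefore a union of intervals $I_j(\varepsilon)\ni t_j$ in whose interiors $d$ is constant. The map $D$ takes $I_j(\varepsilon)$ onto $(-\varepsilon,\varepsilon)$ for $j<J$, and onto one half of this interval for $j=J$.

\emph{Step 1 (The remote past is smooth).} Let $\theta\in C_c^\infty(-\varepsilon,\varepsilon)$ equal $1$ on $[-\varepsilon/2,\varepsilon/2]$. By Duhamel's formula and \eqref{eq:norad}, for $t\in I_j(\varepsilon/4)$,
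\begin{equation}\label{eq:past}
 v(t)=T_{D(t)}f_j+\I\sum_{l\le j}\int_{t'\in I_l(\varepsilon),\ t'<t}\theta(D(t'))\,T_{D(t)-D(t')}F(t')\dd t' ,
\end{equation}
where $f_j\in L^2$ is the weak limit of $\I\int_{-n}^{t_j}(1-\theta(D(t')))T_{-D(t')}F(t')\dd t'$. We claim that $T_sf_j(x)$ is smooth on $\{|s|<\varepsilon/4\}\times\R$.

For dyadic $N$, let $\Pi_N$ be a Littlewood--Paley projection onto $N\le|\xi|\le4N$, and let $K_N(s,x)$ be the kernel of $\Pi_NT_s$. We always have $|K_N|\lesssim|s|^{-1/2}$. For $|x|\le N|s|$, integration by parts gives $|K_N|\lesssim_qN(N^2|s|)^{-q}$ for all $q$. Now
\[
 |\Pi_NT_sf_j(x)|\lesssim\iint_{|D(t')|\ge\varepsilon/2}|K_N(s-D(t'),x-y)|\,|F(t',y)|\dd y\dd t',
\]
and $|s-D(t')|\ge2c(1+|t'|)$ in this region, for some $c>0$. Let $x$ range over a bounded set and let $N$ be large. The part $|y|\le cN(1+|t'|)$ contributes $O(N^{-q})$ for every $q$, since $\|F(t')\|_1$ is bounded. By \eqref{eq:cone2}, the remaining part meets the support of $F$ only for $|t'|\ge\exp(c'N^{1/3})$. By \eqref{eq:cone1} it contributes at most
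\[
 C\sum_{T\text{ dyadic},\ T\ge\exp(c'N^{1/3})}T^{-1/2}\log T=O(N^{-q}).
\]
Derivatives in $s$ and $x$ cost only powers of $N$. Summing over $N$ proves the claim.

\emph{Step 2 (Regularity in time).} Say that $(R_\gamma)$ holds if, for some $\varepsilon>0$ and every $j$, the norm $\|v(\cdot,x)\|_{H^\gamma(I_j(\varepsilon))}$ is locally essentially bounded in $x$. By \eqref{eq:energy}, $v$ is bounded on bounded time intervals, so $(R_0)$ holds.

Assume $(R_\gamma)$ with $\gamma\le k-1$. Since $P\in C^k(\mathbb C)$, it maps bounded sets of $H^\gamma\cap L^\infty$ to bounded sets of $H^\gamma$; see \cite[Chapter 5]{RS96}. By \eqref{eq:cone2}, $F$ has bounded spatial support on $I_l(\varepsilon)$. So in the variable $s'=D(t')$, each source in \eqref{eq:past} lies in $L^1_yH^\gamma_{s'}$. For $l=J$ we extend it across $s'=0$ within this class. The extension does not enter the integral, because $t'<t\le0$.

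The term $l=j$ in \eqref{eq:past} is then of the form $w_+$ or $w_-$, and the terms $l<j$ are of the form $w_++w_-$. Lemma \ref{lem:side} and Step 1 give $(R_{\gamma+1/2})$, with $\varepsilon/8$ in place of $\varepsilon$. Hence $(R_{k-1})$ holds.

\emph{Step 3 (Regularity in space).} We work on a small interval $I=(-\varepsilon,0)$, where $d=d_-$ is constant. We claim that $\partial_t^j\partial_x^lv$ is bounded on $I\times[-R,R]$, for every $R$, whenever
\begin{equation}\label{eq:range}
 2j+l\le2k-4\quad\text{and}\quad j+l\le k+2 .
\end{equation}
For $l=0$ this follows from $(R_{k-1})$ and the Sobolev embedding in $t$. For $l\ge2$ use
\[
 d_-\partial_t^j\partial_x^lv=-\I\,\partial_t^{j+1}\partial_x^{l-2}v-\partial_t^j\partial_x^{l-2}P(v).
\]
The right side involves at most $k$ derivatives of $P$. The derivatives of $v$ in it satisfy \eqref{eq:range} and have order at most $l-2$ in $x$. This gives the case $l=2$. The case $l=1$, where $j\le k-3$, follows by interpolation, and the cases $l\ge3$ follow by induction.

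Since $k\ge7$, the pairs $(j,l)=(0,k+2)$, $(1,k+1)$ and $(2,0)$ satisfy \eqref{eq:range}. Letting $t\uparrow0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $d_-\neq d_+$ be the values of $d$ on the two sides of $0$, and put $f=v(0)$. The equation gives
\[
 -f''=d_\pm^{-1}\big(\I\partial_tv(0\pm)+P(f)\big).
\]
Subtracting and using Proposition \ref{prop:reg}, we find $(d_+^{-1}-d_-^{-1})P(f)\in W^{k+1,\infty}_\loc$.

Now $\|f\|_\infty\ge a_*$, and $f\in H^1$ vanishes at infinity. So there is a point at which $|f|$ lies in the interval of \ref{P3} and has nonzero derivative. Near this point $|f|$ is a $C^{k+1}$ diffeomorphism, and $p(|f|)=P(f)/f$ lies in $W^{k+1,\infty}$. Thus $p^{(k)}$ is Lipschitz on a subinterval, contrary to \ref{P3}. We conclude that $\mathcal S(\lambda)<\infty$.
\end{proof}

\subsection{Generic nonlinearities}
Call $p$ \emph{$\lambda$-good} if $|p|+a|p'|\lesssim\min(1,a^4)$ and $\mathcal S(\lambda)<\infty$. This property is open in the norm $\sup_a(|p|+a|p'|)/\min(1,a^4)$. Indeed, a solution $v$ for $p$ solves the equation for $p+q$ up to an error of size at most $\|v\|_X^5\sup_a|q(a)|a^{-4}$, so Lemma \ref{lem:stab} applies.

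\begin{lemma}\label{lem:dense}
For all $0\le m\le\infty$ and $\lambda>0$, the $\lambda$-good elements are dense in $\cP_m$.
\end{lemma}

\begin{proof}
Take $p_0\in\cP_m$ and a neighborhood defined by seminorms of order at most $k$, where $k\ge7$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. For small $\eta$, the function $p_1=\theta(\cdot/\eta)p_0$ lies in the neighborhood. Choose $A$ so that $p_1$ satisfies \ref{P1} with constant $A-1$, and let $a_*=a_*(d,A,\lambda)$.

Choose $q\in C^k_c(0,a_*)$ whose $k$th derivative is nowhere differentiable on some interval. For small $\eta'>0$, the function $p_1+\eta'q$ satisfies \ref{P1}--\ref{P3}, so it is $\lambda$-good by Theorem \ref{thm:crit}. By openness it remains so when $q$ is replaced by a sufficiently fine mollification. The resulting function lies in $\cP_m$ and, for small $\eta'$, in the given neighborhood.
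\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scatter}]
For $m\ge4$ the $\lambda$-good elements form an open and dense subset of $\cP_m$. Intersect over $\lambda\in\N$, and apply Baire's theorem and the observation following Lemma \ref{lem:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $\Phi_T(p)$ be the supremum of $\int_0^T\|u\|_\infty^2\dd t$ over solutions of mass at most $\lambda$. It is increasing in $T$ and subadditive on $\N$. So the limit in \eqref{eq:decay} exists and equals $\Phi(p)=\inf_{T\in\N}\Phi_T(p)/T$.

By Gronwall's inequality and \eqref{eq:Str}, solutions for $p$ and $\tilde p$ with the same datum differ by at most $C_{T,p,\lambda}\|p-\tilde p\|_\infty$ in $L^4([0,T];L^\infty)$. Hence $\Phi_T$ is continuous on $\cP_m$, and $\Phi$ is upper semicontinuous. The zero set of $\Phi$ is therefore a $G_\delta$. It contains the $\lambda$-good elements, so it is dense. Now intersect over $\lambda\in\N$.
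\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Run the proof of Lemma \ref{lem:dense} with $p_0=p_{\mathrm s}$, with $2\eta<a_1$, and with $q$ supported in $(0,\min(a_*,a_1))$. This gives a $\lambda$-good $\tilde p$ that vanishes near zero and equals $p_{\mathrm s}$ on a neighborhood of $[a_1,\infty)$. As $\eta''\to0$, the function $p=\tilde p+(1-\theta(\cdot/\eta''))p_{\mathrm s}$ tends to $\tilde p$ in $\cP_0$. By upper semicontinuity, $\Phi(p)<\delta$ for small $\eta''$.

(ii) Let $\mathcal C$ be the closed set of all $p=hp_{\mathrm s}\in\cP_\infty$ with $h$ nondecreasing from $0$ to $1$. The proof of Lemma \ref{lem:dense} works within $\mathcal C$: after the cutoff, replace $h$ by $(1-\eta')h+\eta'q$. Here $q\in C^k$ is nondecreasing, vanishes near zero, equals $1$ on $[a_*/2,\infty)$ and satisfies \ref{P3}. By Baire's theorem, some $p\in\mathcal C$ is $\lambda$-good for all $\lambda$ and all the maps in the sequence.

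Put $V(a)=\int_0^abp(b)\dd b$, and define $V_{\mathrm s}$ likewise from $p_{\mathrm s}$. Then $0\le V'(a)\le a^3$ and $V\not\equiv0$. Since $V\le hV_{\mathrm s}$, we have $aV'\ge\kappa V$, where $\kappa=aV_{\mathrm s}'/V_{\mathrm s}$ is continuous and greater than $2$ on $[0,\infty)$. Under these conditions, and with $\psi=\mathbf 1_{[0,1]}$, \cite[Theorem 1.5 and Section 3.2]{HLRZ18} provides a minimizer of the energy of \eqref{eq:GT} at every sufficiently large mass.
\end{proof}

\appendix
\section{The phase space estimate}\label{app}

Here we prove Lemma \ref{lem:phase}. The only property of $p$ that we use is $|p|+a|p'|\le A\min(1,a^2)$. The idea is that the nonlinearity conserves mass and momentum locally. It therefore does not affect the affine part of an observable, and one can expand around a local Galilean frame.

Fix $t$, and put $s=b*H$ and $\mathsf e=(1+\sqrt\omega)*H$. Then
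\[
 |s|\le CN^2,\quad|s_{\xi\xi}|\le C,\quad|s_\xi|\le CN,\quad|s_{y\xi}|\le C_\ell\mathsf e,\quad\iint\mathsf eH\le C\mathsf E .
\]
Since $\sqrt\omega$ is $1$-Lipschitz in $\zeta$, we have $\mathsf e(y,\xi+\eta)\le(1+|\eta|)\mathsf e(y,\xi)$. As $b$ is even, $\frac{\mathrm d}{\mathrm dt}[b]=[b_t]+2\iint s\,\partial_tH$.

Write $f=\chi_yu$. From $\chi_y\partial_xu=(\partial_x+\partial_y)f$ we obtain
\begin{equation}\label{eq:Ht}
 \partial_tH=-2d\,\xi\,\partial_yH-2d\,\partial_y\Im\big(\overline{\widehat f}\,\partial_y\widehat f\big)-2\Im\big(\overline{\widehat f}\,\widehat{\chi_yP(u)}\big).
\end{equation}
The first term produces $[2d\zeta b_z]$, because $b_z$ is odd.

\subsection*{The second term}
We have $\partial_yf=\vartheta f$ with $\vartheta(x)=\ell^{-1}\tanh((x-y)/\ell)$. After an integration by parts in $y$, we must estimate $\Im\langle s_y(y,-\I\partial_x)f,\vartheta f\rangle$. Up to a constant factor, this is the expectation in $f$ of the commutator of $s_y(y,-\I\partial_x)$ and $\vartheta$. In Fourier space the kernel of that commutator is bounded by
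\[
 \frac{|s_y(y,\xi)-s_y(y,\xi')|}{|\xi-\xi'|}\,\big|\widehat{\vartheta'}(\xi-\xi')\big|
 \le C_\ell\frac{\sqrt{\mathsf e(y,\xi)\mathsf e(y,\xi')}}{1+|\xi-\xi'|^2}.
\]
By Young's inequality, the second term contributes at most $C_\ell\iint\mathsf eH$.

\subsection*{The third term}
For a real bounded multiplier $r$, put $Q_y(r)=-2\Im\langle r(-\I\partial_x)f,\chi_yP(u)\rangle$. It remains to show that
\begin{equation}\label{eq:goal}
 \Big|\int Q_y(s(y,\cdot))\dd y\Big|\le C\sL+C_\ell\iint|s_{y\xi}|H .
\end{equation}
Replace $u$ by $u(\ell\,\cdot)$, $N$ by $\ell N$, and $s$ by $\ell^2s(\ell y,\xi/\ell)$. This preserves the bounds on $s$, $s_\xi$ and $s_{\xi\xi}$, and it multiplies the left side and $\sL$ by the same factor $\ell$. The proof of \eqref{eq:goal} uses only these three bounds, so we may assume $\ell=1$.

\emph{Local frames.} Let $g=\chi_y^{1/3}u$, and let $\xi_y$ be a median of $|\widehat g|^2\dd\xi$. Since $\mathsf w$ increases with $|\zeta|$,
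\[
 \mathsf l(y):=\|g\|_2^2\int\mathsf w(\xi-\xi_y)|\widehat g|^2\dd\xi\le2\iint\mathsf w(\xi-\xi')|\widehat g(\xi)|^2|\widehat g(\xi')|^2\dd\xi\dd\xi' .
\]
We have $g=\int(\chi_y^{1/3}\chi_{y'})\,\chi_{y'}u\dd y'$, and each derivative of $\chi_y^{1/3}\chi_{y'}$ has $L^1$ norm $O(e^{-|y-y'|/3})$. By Cauchy--Schwarz,
\[
 |\widehat g(\xi)|^2\lesssim\iint e^{-|y-y'|/3}(1+|\xi-\xi'|)^{-6}H(y',\xi')\dd y'\dd\xi' .
\]
As $\mathsf w(\zeta+\eta)\le(1+|\eta|)^3\mathsf w(\zeta)$, it follows that
\begin{equation}\label{eq:lL}
 \int\mathsf l(y)\dd y\lesssim\sL .
\end{equation}

In estimates at a fixed $y$, we boost so that $\xi_y=0$, and we write $\chi=\chi_y$ and $\Lambda=\Lambda(-\I\partial_x)$. Then $\mathsf l\approx\|g\|_2^2\|\Lambda g\|_{H^{1/2}}^2$. Nondecreasing functions of $|\xi|$ are positively correlated with respect to $|\widehat g|^2\dd\xi$, by Chebyshev's inequality. Together with $\|g\|_6^3\lesssim\|g\|_2\|g\|_{H^{1/2}}^2$, this gives
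\begin{equation}\label{eq:GN}
 \|g\|_{H^{1/4}}^2\|\Lambda g\|_{H^{1/4}}^2+\|g\|_6^3\|\Lambda g\|_2\lesssim\mathsf l .
\end{equation}
Since $f=\chi^{2/3}g$, we also have $\|\Lambda f\|_{H^\gamma}\lesssim\|\Lambda g\|_{H^\gamma}$ for $\gamma=0,\frac14$.

\emph{Quadratic multipliers.} Write $h^\beta=h(\cdot+\beta)$ and $\Delta_\beta h=h^\beta-h$. We have $\Lambda(\xi)^2\approx1+N^3\int_0^{1/N}|e^{\I\beta\xi}-1|^2\dd\beta$ and $L^{4/3}\subset H^{-1/4}$. Therefore
\[
 \|\Lambda h\|_{H^{-1/4}}\lesssim\|h\|_{4/3}+N\sup_{0<\beta\le1/N}\|\Delta_\beta h\|_{4/3}.
\]
For $h=\chi P(u)$ and such $\beta$,
\[
 |h|\lesssim|g|^3,\qquad|\Delta_\beta h|\lesssim(|g|+|g^\beta|)^2(|\Delta_\beta g|+\beta|g|),\qquad N\|\Delta_\beta g\|_4\lesssim\|\Lambda g\|_{H^{1/4}} .
\]
By H\"older's inequality and \eqref{eq:GN},
\begin{equation}\label{eq:quad}
 |Q_y(r)|\lesssim\|\Lambda f\|_{H^{1/4}}\|\Lambda h\|_{H^{-1/4}}\lesssim\mathsf l\qquad\text{whenever }|r|\lesssim\Lambda^2 .
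\end{equation}

\emph{Affine multipliers.} Clearly $Q_y(1)=0$. For the truncated momentum $r_1(\xi)=N\sin(\xi/N)$ and $\beta=1/N$, a direct computation gives
\[
 Q_y(r_1)=N\int\chi\chi^\beta\,\Re(\overline uu^\beta)\,\Delta_\beta\big(p(|u|)\big)\dd x .
\]
Let $\Psi(a)=\int_0^a\alpha^2p'(\alpha)\dd\alpha$ and $\Gamma(y)=\int\chi_y^2\Psi(|u|)\dd x$. The function $\Gamma$ does not depend on the frame, and $|\Psi(a)|\lesssim\min(a^2,a^4)$. For $\alpha$ between $|u|$ and $|u^\beta|$, we have $|\Re(\overline uu^\beta)-\alpha^2|\lesssim(|u|+|u^\beta|)|\Delta_\beta u|$. Hence
\[
 \Re(\overline uu^\beta)\,\Delta_\beta\big(p(|u|)\big)=\Delta_\beta\big(\Psi(|u|)\big)+O\big((|u|+|u^\beta|)^2|\Delta_\beta u|^2\big).
\]
By \eqref{eq:GN}, the error contributes $O(\mathsf l/N)$ to $Q_y(r_1)$. The main term is
\[
 N\int\Psi(|u|)\,\chi\,(\chi^{-\beta}-\chi^\beta)\dd x=\Gamma'(y)+O(\mathsf l/N).
\]
The bounds on $s$ give $|s(y,\xi)-s(y,0)-s_\xi(y,0)r_1(\xi)|\lesssim\Lambda(\xi)^2$. Using \eqref{eq:quad} and $|s_\xi|\lesssim N$, and undoing the boost, we arrive at
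\begin{equation}\label{eq:Q}
 Q_y(s(y,\cdot))=s_\xi(y,\xi_y)\,\Gamma'(y)+O(\mathsf l(y)).
\end{equation}

\emph{Summation over $y$.} The median need not depend regularly on $y$, so we pass to an average. Let $n(y)=\|f\|_2^2>0$ and $\bar s(y)=n^{-1}\int s_\xi H\dd\xi$. Put
\[
 \delta(y)^2=n^{-1}\int|s_\xi(y,\xi)-s_\xi(y,\xi_y)|^2H\dd\xi .
\]
Then $|\bar s-s_\xi(y,\xi_y)|\le\delta$. In the local frame, $\delta\lesssim n^{-1/2}\|\Lambda g\|_2$. Moreover $|\Gamma|+|\Gamma'|\lesssim\int\chi^2|u|^4\le n^{1/2}\|g\|_6^3$. So \eqref{eq:GN} gives
\begin{equation}\label{eq:delta}
 (|\Gamma|+|\Gamma'|)\,\delta\lesssim\mathsf l .
\end{equation}
Thus $s_\xi(y,\xi_y)$ may be replaced by $\bar s(y)$ in \eqref{eq:Q}. Now $\int\bar s\,\Gamma'\dd y=-\int\bar s'\,\Gamma\dd y$, and
\[
 \bar s'=n^{-1}\int s_{y\xi}H\dd\xi+n^{-1}\int(s_\xi-\bar s)\,\partial_yH\dd\xi .
\]
Since $|\partial_yf|\le|f|$, the second term is at most $2\delta$ by Cauchy--Schwarz, and \eqref{eq:delta} applies to it. For the first term we use $|\Gamma|\lesssim n$. Together with \eqref{eq:lL}, this proves \eqref{eq:goal} and hence Lemma \ref{lem:phase}. \qed

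\end{document}
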